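\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsthm}
\usepackage[fleqn]{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{frontmatter}

\title{Two-wave and multi-wave synchronization in rings of bistable Van der Pol oscillators of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ring of $N$ bistable Van der Pol oscillators can support beat waves, in which two eigenwaves keep equal amplitudes while their phases drift. Wolfovich and Gendelman observed this wave synchronization for $N=2,3,5,6,7$, found that $N=4$ behaves differently, and left the stability problem open. We solve the two-wave problem for every $N$ and every pair of waves with distinct frequencies, in the regime where the coupling is weak and the self-excitation is weaker. A pair forms an attracting torus in the sharp window $1/16<\eta<9/80$ of the quintic damping coefficient, with exactly two kinds of exceptions. Pairs containing a wave of wavelength four never synchronize. If $24$ divides $N$, four further pairs have the shorter window $1/16<\eta<1/10$. We also prove that the same oscillators synchronize any number $m$ of waves. For each $m$ we find an explicit sharp window of $\eta$ in which all sufficiently large rings have attracting $m$-dimensional tori with equal wave amplitudes. These windows accumulate at $\eta=1/12$. Finally, a resonant three-wave attractor is established whenever $4$ divides $N$. All results hold for the original second-order equations.
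\end{abstract}

\begin{highlights}
\item Two-wave synchronization is classified for rings of every size
\item Any number of waves can synchronize, in explicit parameter windows
\item The anomaly of four oscillators is explained and extended to all multiples of four
\end{highlights}

\end{frontmatter}

\section{Introduction}

The Van der Pol oscillator \cite{vdp} is the basic model of self-sustained oscillations. A quintic damping term makes it bistable, so that the state of rest coexists with a stable limit cycle. Two such bistable Van der Pol (BVdP) oscillators, joined by a spring, can settle into a persistent exchange of energy. This ``non-conventional'' synchronization was studied in \cite{MKP,KPM}. Shiroky and Gendelman \cite{SG} identified it as an equalization of the amplitudes of two linear modes, accompanied by a drift of their relative phase.

Related regimes have a long history in circuit theory. Multimode oscillations with a fifth-power nonlinearity were analyzed by averaging for two oscillators in \cite{DL} and for ladders in \cite{EO}. The nonresonant double-mode computation goes back to this literature, and no novelty is claimed for it here. For small rings, propagating waves and their bifurcations were studied in \cite{Kam}, and Shimizu \cite{Shi} obtained propagating and standing waves of five oscillators by averaging.

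The closest work is that of Wolfovich and Gendelman \cite{WG}. They considered rings in which the self-excitation is much weaker than the already weak coupling. They reported two-wave synchronization for $N=2,3,5,6,7$ and three-wave patterns for $N=4$, and derived amplitude equations for $N=2,3,4$. Stability was inferred from simulations, and its analytic assessment was posed as an open problem. The difficulty for a general ring is that a beat wave can excite other waves through resonances that depend on the arithmetic of $N$.

The present study treats the same model in the same regime and obtains three results.
\begin{enumerate}
\item For every $N$ and every pair of waves with distinct frequencies, we determine the exact range of stable synchronization, apart from its end points (Theorem~\ref{th:two}).
\item For every $m\ge2$, we find the exact range in which $m$ waves synchronize. This applies to all sets of waves with distinct frequencies if $N$ is an odd prime, and to asymptotically all sets in arbitrary large rings (Theorem~\ref{th:many}). In particular, at the parameter value used in \cite{WG}, rings of five and seven oscillators also have three-wave attractors.
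\item For every $N$ divisible by four, we prove the stability of a resonant three-wave pattern of the type seen in \cite{WG} for $N=4$ (Theorem~\ref{th:three}).
\end{enumerate}
Several tools are borrowed. The double averaging follows \cite{WG}. A gradient structure produced by averaging over strong dispersion appears in \cite{KTZ} for the cubic Ginzburg--Landau equation. Relations between roots of unity were used to study resonances of Fermi--Pasta--Ulam rings in \cite{Rink,BHLO}.

Section~2 introduces the model, a stability criterion and the amplitude problem without resonances. Section~3 deals with an arbitrary number of waves. Section~4 treats the internal resonances and completes the two-wave classification. Section~5 contains the discussion, and the Appendix justifies the averaging.

\section{Model description}

\subsection{Problem formulation}

We consider $N\ge2$ oscillators governed by
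\begin{equation}\label{ring}
y_n''+y_n+\varepsilon(2y_n-y_{n-1}-y_{n+1})+\varepsilon\delta\,y_n'(1-y_n^2+\eta y_n^4)=0,
\end{equation}
where $y_{n+N}=y_n$ and $\eta>0$. For $N=2$ this is the two-oscillator model of \cite{WG}, up to a rescaling of $\varepsilon$ and $\delta$. We work in the regime $\varepsilon\ll\delta\ll1$. Precisely, $N$ and $\eta$ are fixed, and each statement about \eqref{ring} holds for all $\varepsilon,\delta>0$ such that $\delta+\varepsilon/\delta$ is sufficiently small.

A \emph{wave} is a number $k\in(2\pi/N)\mathbb Z$, taken modulo $2\pi$. Its linear frequency is
\[
\omega_k=\sqrt{1+2\varepsilon\Omega_k},\qquad \Omega_k=1-\cos k .
\]
Let $B$ be the real symmetric matrix with eigenvectors $(e^{ikn})_n$ and eigenvalues $\omega_k$. The modal coordinates $\mu\in\mathbb C^N$ are defined by
\[
y_n'+i(By)_n=\sum_k\mu_ke^{ikn}.
\]
For $\delta=0$ they satisfy $\mu_k'=i\omega_k\mu_k$.

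Let $S$ be a set of $m\ge2$ waves with pairwise distinct frequencies. For positive intensities $I=(I_k)_{k\in S}$, consider the $m$-dimensional torus
\[
T(S,I)=\{\mu:\ |\mu_k|^2=I_k\ \text{for }k\in S,\quad \mu_k=0\ \text{for }k\notin S\}.
\]
We call a torus $T\subset\mathbb C^N$
\begin{itemize}
\item \emph{attracting} if \eqref{ring} has an exponentially attracting invariant $C^1$ torus of the same dimension that tends to $T$ as $\delta+\varepsilon/\delta\to0$;
\item \emph{unstable} if some neighborhood of $T$, independent of $\varepsilon$ and $\delta$, contains no nonempty compact invariant set of \eqref{ring} that is Lyapunov stable.
\end{itemize}
The set $S$ \emph{synchronizes} if $T(S,I)$ is attracting for some $I$. It \emph{fails to synchronize} if $T(S,I)$ is unstable for every $I$. In the first case the solutions on the attractor are beat waves
\[
y_n(t)=\sum_{k\in S}\sqrt{I_k}\,\sin\big(kn+\theta_k(t)\big)+o(1),\qquad \theta_k'=\omega_k+O(\varepsilon\delta).
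\]
Their relative phases drift, since the differences of the $\omega_k$ are of order $\varepsilon$.

\subsection{Averaged potential and stability criterion}

Put $\tau=\varepsilon t$ and $\xi=\varepsilon\delta t$. To each $\Psi\in\mathbb C^N$ we associate the envelope
\[
\varphi(n,\tau)=\sum_k\Psi_ke^{i(kn+\Omega_k\tau)} .
\]
The symbol $\av{\cdot}$ denotes the mean over $n$ and $\tau$. Averaging \eqref{ring} over the carrier oscillation and over the beats gives the gradient system
\begin{equation}\label{grad}
\begin{split}
&\frac{d\Psi_k}{d\xi}=-\frac12\frac{\partial V}{\partial\bar\Psi_k},\qquad V(\Psi)=\av{F(|\varphi|^2)},\\
&F(s)=s-\frac{s^2}{8}+\frac{\eta s^3}{24}.
\end{split}
\end{equation}
The potential $V$ is invariant under the compact group $G$, defined as the closure of the set of maps $\Psi_k\mapsto e^{i(\alpha+\beta\Omega_k)}\Psi_k$, $\alpha,\beta\in\mathbb R$. Equation \eqref{grad} and the following criterion are derived in the Appendix.

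\begin{lemma}\label{lem:crit}
Let $T$ be a smooth $G$-invariant torus.
\begin{enumerate}
\item[(a)] Suppose that $T$ consists of critical points of $V$, and that at each of them the Hessian is nonnegative, with kernel equal to the tangent space of $T$. Then $T$ is attracting.
\item[(b)] Suppose that $T$ consists of critical points, and that the Hessian has the same spectrum at all of them and has a negative eigenvalue. Then $T$ is unstable.
\item[(c)] If $T$ contains no critical point, then it is unstable.
\end{enumerate}
\end{lemma}

Let $w\in\mathbb C^N$ be a perturbation, and denote its envelope by the same letter. With $s=|\varphi|^2$, the quadratic part of $V(\Psi+w)$ is
\begin{equation}\label{Q}
\begin{split}
Q(w)&=\av{F'(s)|w|^2+2F''(s)(\re\bar\varphi w)^2}\\
&=\av{(F'+sF'')|w|^2+F''\re(\bar\varphi^2w^2)}.
\end{split}
\end{equation}

A monomial $\Psi_{k_1}\cdots\Psi_{k_p}\bar\Psi_{l_1}\cdots\bar\Psi_{l_p}$, $p\le3$, occurs in $V$ exactly when
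\begin{equation}\label{res}
\sum k_i=\sum l_i\pmod{2\pi},\qquad \sum\cos k_i=\sum\cos l_i .
\end{equation}
Cancel the entries common to the two lists. If nothing remains, we call the monomial \emph{trivial}. Otherwise two disjoint lists of length two or three remain. We call them a four-wave or a six-wave \emph{resonance} and write $(k_1,\dots|\,l_1,\dots)$.

The four-wave resonances are elementary. Writing $k_{1,2}=\sigma\pm\alpha$ and $l_{1,2}=\sigma\pm\beta$, we obtain $\cos\sigma\,(\cos\alpha-\cos\beta)=0$. Since the lists are disjoint, $\cos\sigma=0$. Thus every four-wave resonance has the form
\begin{equation}\label{four}
(k,k^*\,|\,l,l^*),\qquad k^*=\pi-k,
\end{equation}
and these occur only for even $N$.

\subsection{Amplitude selection without resonances}

Put $I_k=|\Psi_k|^2$ and $p_r=\sum I_k^r$. The trivial monomials of $V$ add up to
\[
W(I)=p_1-\frac{2p_1^2-p_2}{8}+\frac{\eta}{24}\,(6p_1^3-9p_1p_2+4p_3).
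\]
Its derivatives with respect to the intensities are
\begin{align}
W_k&=1-\frac{p_1}{2}+\frac{I_k}{4}+\eta\Big(\frac{3p_1^2}{4}-\frac{3p_2}{8}-\frac{3p_1I_k}{4}+\frac{I_k^2}{2}\Big),\label{W1}\\
W_{kl}&=\frac{3\eta p_1-1}{2}-\frac{3\eta}{4}(I_k+I_l)+\mathbf 1_{k=l}\Big(\frac{1-3\eta p_1}{4}+\eta I_k\Big).\label{W2}
\end{align}
For $m\ge2$ define $q_m=6m^2-9m+4$ and
\begin{equation}\label{window}
\begin{split}
&J_m=\left(\frac{6m^2-13m+4}{8(3m-4)^2},\ \frac{(2m-1)^2}{8q_m}\right),\\
&Z_m=\frac{2m-1+\sqrt{(2m-1)^2-8\eta q_m}}{\eta q_m}.
\end{split}
\end{equation}

\begin{lemma}\label{lem:W}
Consider $W$ as a function of $m\ge2$ positive intensities. If $\eta\in J_m$, the point $I_k\equiv Z_m$ is critical and its Hessian is positive definite. At every other critical point the Hessian has a negative eigenvalue. If $\eta\notin\overline{J_m}$, it has a negative eigenvalue at all critical points. For unequal intensities this last conclusion holds for every $\eta$.
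\end{lemma}

\begin{proof}
First let $I_k\equiv Z$ and put $u=\eta Z$. By \eqref{W1}, the point is critical if and only if
\begin{equation}\label{etau}
8\eta=u\,\big(2(2m-1)-q_mu\big).
\end{equation}
By \eqref{W2}, the Hessian has the simple eigenvalue $(q_mu-2m+1)/4$ and the $(m-1)$-fold eigenvalue $(1-(3m-4)u)/4$. Both are positive exactly when
\[
\frac{2m-1}{q_m}<u<\frac1{3m-4}.
\]
This interval is nonempty because $q_m-(2m-1)(3m-4)=2m$. Outside its closure one eigenvalue is negative. On the interval, \eqref{etau} is decreasing, has range $J_m$, and gives $Z=Z_m$.

Now let the intensities at a critical point be unequal. By \eqref{W1}, they all solve the same quadratic equation. Hence $\eta I_k=M+\sigma_k\Delta$, where $\Delta>0$, both signs $\sigma_k=\pm1$ occur, and $4M=3\eta p_1-1$. Then
\[
W_{kl}=\frac M2-\frac{3\Delta}{4}(\sigma_k+\sigma_l)+\mathbf 1_{k=l}\,\Delta\sigma_k .
\]
For $m=2$ the determinant is $-\Delta^2/4<0$. For $m\ge3$, restrict the quadratic form to $\sum x_k=0$, where it equals $\Delta\sum\sigma_kx_k^2$. If two of the signs are negative, a vector supported on those two indices gives a negative value. If only one is negative, take $x=-1$ at that index and $x=1/(m-1)$ elsewhere. The value is $\Delta\,(1/(m-1)-1)<0$.
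\end{proof}

\section{Multiple waves}

Lemma~\ref{lem:W} concerns only perturbations of the excited waves. We now include all remaining waves of the ring, which we call \emph{external}. A set $S$ of waves with distinct frequencies is called \emph{regular} if
\begin{enumerate}
\item[(R1)] $k+l\ne\pi$ for all $k,l\in S$, including $k=l$;
\item[(R2)] no six-wave resonance has four or more entries in $S$, counted with multiplicity.
\end{enumerate}

\begin{theorem}\label{th:many}
Let $S$ be a regular set of $m\ge2$ waves. For $\eta\in J_m$, the torus with $I_k\equiv Z_m$ is attracting, and every other torus $T(S,I)$ is unstable. For $\eta\notin\overline{J_m}$, the set $S$ fails to synchronize.

A set $S$ of waves with distinct frequencies is regular in each of the following cases:
\begin{enumerate}
\item[(a)] $N$ is an odd prime;
\item[(b)] $N$ is arbitrary, $S=\{2\pi j_1/N,\dots,2\pi j_m/N\}$, and the $2m$ numbers $\pm j_1,\dots,\pm j_m$ are distinct modulo $N/g$, where $g=\gcd(N,2310)$.
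\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Stability.} The gradient and the Hessian of $V$ on $T(S,I)$ involve only monomials with at most two external factors. By \eqref{four}, (R1) and (R2), each such monomial is trivial or reduces to $(k,k^*|\,l,l^*)$ with $k,l\in S$. In the latter case both $k^*$ and $l^*$ are external. Therefore $V=W$ on the span of $S$, and no monomial is linear in the external waves. If $I$ is not critical for $W$, Lemma~\ref{lem:crit}(c) applies. Otherwise the whole torus is critical for $V$, and we claim that
\begin{equation}\label{Qreg}
\begin{split}
Q(w)={}&2\sum_{k,l\in S}W_{kl}\re(\bar\Psi_kw_k)\re(\bar\Psi_lw_l)\\
&+\sum_{k,l\in S}W_{kl}\,\Psi_kw_{k^*}\,\overline{\Psi_lw_{l^*}}+\gamma\sum_{j}|w_j|^2 .
\end{split}
\end{equation}
The second sum is present only for even $N$. The third runs over the remaining external waves, and $\gamma=I_kW_{kk}$ for any $k\in S$.

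Indeed, the first sum is the second variation of $W$. By \eqref{Q}, the coefficient of $w_j\bar w_{j'}$ in $Q$ depends only on $j-j'$ and $\Omega_j-\Omega_{j'}$. Hence all the $|w_j|^2$ have the same coefficient, and the first sum shows that it is $I_kW_{kk}$. Likewise, $k^*-l^*=l-k$ and $\Omega_{k^*}-\Omega_{l^*}=\Omega_l-\Omega_k$. So $w_{k^*}\bar w_{l^*}$ has the same coefficient as $w_l\bar w_k$, namely $W_{kl}\Psi_k\bar\Psi_l$. There are no other terms, and \eqref{Qreg} follows.

The spectrum of \eqref{Qreg} does not depend on the phases of the $\Psi_k$. If the matrix $(W_{kl})$ is positive definite, then $Q\ge0$, and $Q$ vanishes only on the tangent space of the torus. If this matrix has a negative eigenvalue, so does $Q$. Lemmas~\ref{lem:crit} and~\ref{lem:W} give the first assertion.

\emph{Case (a).} Condition (R1) holds because $N$ is odd. Up to a factor, the only rational linear relation between the numbers $\cos(2\pi j/N)$, $0\le j\le(N-1)/2$, is $1+2\sum_{j\ge1}\cos(2\pi j/N)=0$. Its coefficients have a nonzero sum, whereas those in \eqref{res} add up to zero. Hence the two lists in \eqref{res} agree up to order and signs. A six-wave resonance therefore consists of three couples $k,-k$ with $k\ne-k$. Each couple contains an external wave, and (R2) follows.

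\emph{Case (b).} Let $\Gamma$ be the group of $2310$th roots of unity; it contains $-1$. The hypothesis says that the $2m$ numbers $e^{\pm ik}$, $k\in S$, lie in distinct cosets of $\Gamma$. This implies (R1).

We use Mann's theorem \cite{Mann}: if a sum of $r$ roots of unity vanishes and no proper nonempty subsum vanishes, then the order of the ratio of any two terms divides the product of the primes not exceeding $r$. For a six-wave resonance, the second equation in \eqref{res} is a vanishing sum of twelve roots of unity $\pm e^{\pm ij}$, where $j$ runs over the six entries. Since $2310=2\cdot3\cdot5\cdot7\cdot11$, the terms in each coset of $\Gamma$ add up to zero.

Suppose that $k\in S$ occurs $c_k$ times. All occurrences are in the same list, so the entries from $S$ contribute exactly $\pm c_ke^{ik}$ to the coset $e^{ik}\Gamma$. At least $c_k$ terms from external entries are needed to cancel this. Each external entry $j$ contributes at most one term to $\bigcup_{k\in S}e^{ik}\Gamma$, because $e^{ij}$ and $e^{-ij}$ cannot both belong to this union. Thus the entries from $S$ are no more numerous than the external ones, and (R2) holds.
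\end{proof}

The first windows are
\[
J_2=\Big(\frac1{16},\frac9{80}\Big),\quad J_3=\Big(\frac{19}{200},\frac{25}{248}\Big),\quad J_4=\Big(\frac3{32},\frac{49}{512}\Big).
\]
In general, $J_m$ has length $m^2/(2q_m(3m-4)^2)$, and both of its end points equal $1/12+1/(24m)+O(m^{-2})$.

If $N=2h+1$ is prime and $\eta\in J_m$, the theorem gives
\[
2^m\binom hm+2^{m-1}\binom h{m-1}
\]
coexisting attracting $m$-tori. Here $m$ may be as large as $h+1$, the number of distinct frequencies in the ring. The value $\eta=0.1$ used in \cite{WG} lies in both $J_2$ and $J_3$. At this value the rings with $N=5$ and $N=7$ have, respectively, at least $4$ and $20$ attracting three-dimensional tori.

For arbitrary $N$, the number of sets satisfying (b) is
\[
(2g)^m\binom{\lfloor (N/g-1)/2\rfloor}{m}.
\]
It is positive as soon as $N>2gm$, and hence for all $N>4620\,m$. For fixed $m$, these sets form a fraction $1-O(1/N)$ of all sets of $m$ waves.

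\section{Internal resonances}

\subsection{Classification of two-wave synchronization}

For two waves, all relevant resonances can be listed. Call a pair $\{k,l\}$ \emph{exceptional} if $\cos(k-l)=0$ and $\cos(k+l)=1/2$. There are four such pairs,
\[
\pm\Big\{\frac{\pi}{12},-\frac{5\pi}{12}\Big\},\qquad \pm\Big\{\frac{7\pi}{12},\frac{13\pi}{12}\Big\},
\]
and they belong to the ring exactly when $24$ divides $N$.

\begin{theorem}\label{th:two}
Let $N\ge2$, and let $k,l$ be waves with $\cos k\ne\cos l$.
\begin{enumerate}
\item[(i)] If $k$ or $l$ equals $\pm\pi/2$, the pair fails to synchronize for every $\eta>0$.
\item[(ii)] An exceptional pair synchronizes for $1/16<\eta<1/10$ and fails to synchronize for $\eta\notin[1/16,1/10]$.
\item[(iii)] Every other pair synchronizes for $1/16<\eta<9/80$ and fails to synchronize for $\eta\notin[1/16,9/80]$.
\end{enumerate}
In the windows in (ii) and (iii), the attracting torus has
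\[
I_k=I_l=Z_2=\frac{3+\sqrt{9-80\eta}}{10\eta},
\]
and the tori with other intensities are unstable.
\end{theorem}

The proof rests on the following arithmetic statement.

\begin{lemma}\label{lem:six}
Let $\cos k\ne\cos l$ and $\cos k\cos l\ne0$. Then $\{k,l\}$ satisfies (R2) unless it is exceptional. For an exceptional pair, the only resonances violating (R2), up to interchanging the lists, are
\[
(k,k,j\,|\,l,l,j+\pi),\qquad \cos j=\cos l-\cos k=\pm1/\sqrt2 .
\]
\end{lemma}

\begin{proof}
The two lists of a resonance are disjoint. Up to interchanging $k$ and $l$ and the lists, a resonance violating (R2) is therefore of the form $(k,k,k\,|\,l,j,j')$ or $(k,k,j\,|\,l,l,j')$.

\emph{First form.} Put $x_1=e^{i(l-k)}$, $x_2=e^{i(j-k)}$, $x_3=e^{i(j'-k)}$ and $h=x_1+x_2+x_3$. Then $h\ne3$, and \eqref{res} becomes $x_1x_2x_3=1$ and $\re\big(e^{ik}(3-h)\big)=0$. Hence
\[
\zeta:=\frac{3-h}{3-\bar h}=-e^{-2ik}.
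\]
This is a root of unity, and its order $d$ is at least $2$ because $\cos k\ne0$.

For any three unimodular numbers with product $1$,
\[
3+2\re h=|1+x_1+\bar x_2|^2\ge0,
\]
and equality forces $x_1=x_2=x_3$. Multiplying all $x_i$ by a cube root of unity gives two more such inequalities. Together they place $h$ in the triangle with vertices $3$ and $3e^{\pm2\pi i/3}$, and $h$ lies on its boundary only if $x_1=x_2=x_3$. Consequently $|\arg(3-h)|\le\pi/6$ and $|\arg\zeta|\le\pi/3$, with equality only if $x_1=x_2=x_3$.

The automorphisms of $\mathbb Q(e^{2\pi i/N})$ commute with complex conjugation and preserve the conditions on the $x_i$. So the bound $|\arg|\le\pi/3$ holds for every primitive $d$th root of unity. If $d\ne6$, there is an integer in $[d/4,d/2]$ coprime to $d$. One may take $1$ for $d=2$, $(d-1)/2$ for odd $d$, $d/2-1$ for $4\mid d$, and $d/2-2$ for the remaining $d\ge10$. This contradicts the bound. If $d=6$, equality holds, so $l=j=j'$ and $\cos k=\cos l$. Thus the first form is impossible.

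\emph{Second form.} Write $k=\sigma+\alpha$, $l=\sigma-\alpha$ and $x=j+2\alpha$, so that $j'=x+2\alpha$. Since $\cos k\ne\cos l$, we have $\sin\sigma\sin\alpha\ne0$. The frequency condition reduces to
\begin{equation}\label{prod}
(2\sin x)(2\cos\alpha)=2\,(2\sin\sigma).
\end{equation}
Up to a root of unity, each bracket equals $1-\zeta$ for some root of unity $\zeta\ne1$. Let $v$ be a $2$-adic valuation on the algebraic numbers with $v(2)=1$. It is standard that $v(1-\zeta)=2^{1-r}$ if $\zeta$ has order $2^r$, and $v(1-\zeta)=0$ for all other orders \cite[Chs.~1--2]{Wash}.

The valuations of the two brackets on the left of \eqref{prod} add up to at least $1$. Hence one of them is $1$, or both are $1/2$. In other words,
\[
|\cos\alpha|=1,\qquad\text{or}\quad|\sin x|=1,\qquad\text{or}\quad|\sin x|=|\cos\alpha|=1/\sqrt2 .
\]
The first option contradicts $\sin\alpha\ne0$. The second gives $\cos k\cos l=\cos^2\alpha-\sin^2\sigma=0$, which is excluded. The third gives $\cos2\alpha=0$ and $\cos2\sigma=1/2$, so the pair is exceptional. In that case $j'=j+\pi$, and \eqref{res} reads $\cos j=\cos l-\cos k$. The right-hand side equals $\pm1/\sqrt2$ for each of the four pairs.
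\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
Since $\Omega_k\ne\Omega_l$, we have $V=W$ on the span of the two waves, and each torus $T(\{k,l\},I)$ is a single $G$-orbit. So either none of its points is critical, or all are critical with the same Hessian spectrum. By Lemma~\ref{lem:crit}, the torus is unstable if $I$ is not critical for $W$, or if $(W_{kl})$ has a negative eigenvalue. By Lemma~\ref{lem:W}, it remains to consider equal intensities $Z$ satisfying \eqref{etau}. Put $u=\eta Z$, so that $4\eta=u(3-5u)$. The window $J_2$ corresponds to $3/10<u<1/2$.

\emph{(iii)} If $k+l\ne\pi$, the pair is regular by Lemma~\ref{lem:six}, and Theorem~\ref{th:many} applies.

Let $k+l=\pi$. By \eqref{four} and Lemma~\ref{lem:six}, the only resonances with at most two external entries are $(k,l\,|\,j,j^*)$, where both $j$ and $j^*$ are external. Thus the torus is critical for $V$. In the term $\av{F''\bar\varphi^2w^2}$ of \eqref{Q}, the product $w_jw_{j^*}$ has the same total wave number and frequency as $w_kw_l$. It therefore has the same coefficient, halved if $j=j^*$. The external part of $Q$ splits into the blocks
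\[
ZW_{kk}\big(|w_j|^2+|w_{j^*}|^2\big)+2W_{kl}\re\big(\bar\Psi_k\bar\Psi_l\,w_jw_{j^*}\big),
\]
again halved if $j=j^*$. Their eigenvalues $Z(W_{kk}\pm W_{kl})$ are positive for $\eta\in J_2$, and Lemma~\ref{lem:crit}(a) applies.

\emph{(ii)} Here (R1) holds, and \eqref{Qreg} is modified only by the two resonances of Lemma~\ref{lem:six}. They couple the four odd multiples of $\pi/4$ in two disjoint pairs $\{j,j+\pi\}$. None of these waves is $k^*$ or $l^*$. The corresponding monomials have coefficient $3\cdot3\cdot\eta/24=3\eta/8$ in $V$, and $\gamma=Z(u-1/4)$ by \eqref{W2}. Each of the two blocks is
\[
\gamma\big(|w_j|^2+|w_{j+\pi}|^2\big)+\frac{3\eta}{4}\re\big(\Psi_k^2\bar\Psi_l^2\,w_j\bar w_{j+\pi}\big).
\]
Its smaller eigenvalue is $\gamma-3\eta Z^2/8=Z(5u-2)/8$. The stability range is therefore $2/5<u<1/2$, that is, $1/16<\eta<1/10$. Outside its closure there is a negative eigenvalue.

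\emph{(i)} Let $k=\pm\pi/2$. The wave $l^*=2k-l$ is external, and $\Omega_{l^*}=2\Omega_k-\Omega_l$. On the span of $l,k,l^*$ the potential is
\[
V=\frac1{2\pi}\int_0^{2\pi}F\big(|\Psi_l+\Psi_kz+\Psi_{l^*}z^2|^2\big)\,d\theta,\qquad z=e^{i\theta}.
\]
At $\Psi_l=\Psi_k=\sqrt Z$, $\Psi_{l^*}=0$, the derivative $\partial V/\partial\bar\Psi_{l^*}$ is the coefficient of $z^2$ in $\sqrt Z(1+z)F'(Z|1+z|^2)$. It equals $Z^{3/2}(5u-2)/8$. If $u\ne2/5$, the torus is not critical.

If $u=2/5$, then $\eta=1/10$ and $Z=4$. Take $\varphi=2(1+z)$ and $w=1-z^2$. Then
\begin{align*}
&|w|^2=\re\bar\varphi w=4\sin^2\theta,\\
&F'=\frac{4\cos^2\theta-2\cos\theta-1}{5},\qquad F''=\frac{4\cos\theta-1}{20},
\end{align*}
and \eqref{Q} gives $Q(w)=-3/5$. In both cases the torus is unstable.
\end{proof}

For $1/16<\eta<1/10$, the number of synchronizing pairs is thus
\[
\frac{(N-1)^2}{2},\qquad \frac{N^2-2N+2}{2},\qquad \frac{N^2-6N+10}{2}
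\]
for odd $N$, for $N\equiv2\pmod4$ and for $4\mid N$, respectively. For $1/10<\eta<9/80$ the count is the same, except that it drops by four when $24\mid N$.

In particular, every ring has a two-wave attractor. For $N=4$ it is formed by the pair $\{0,\pi\}$. The pair tested in \cite{WG} consists of the wave $0$ and a wave of wavelength four, and falls under case (i). The value $\eta=0.1$ is the only one at which this pair is an equilibrium of \eqref{grad} with equal amplitudes, and that equilibrium is a saddle.

\subsection{Resonant three-wave synchronization}

The resonance that destroys the pairs in case (i) can support an attractor of its own.

\begin{theorem}\label{th:three}
Let $4\mid N$, $k=\pm\pi/2$ and $25/336<\eta\le27/256$. Choose $r\in[2,4)$ such that
\begin{equation}\label{etar}
\eta=\frac{(2r-3)(2r^3-3r^2+40r-30)}{8D^2},\qquad D=2r^2+5r-10,
\end{equation}
and define $a,b>0$ by $\eta a^2=(2r-3)/D$ and $b^2=ra^2$. Then the $G$-orbit of the state $\Psi_0=\Psi_\pi=a$, $\Psi_k=b$, with all other waves absent, is an attracting two-dimensional torus. Its envelope is $|\varphi|=|b+2a\cos(kn+\tau+\mathrm{const})|$.
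\end{theorem}

\begin{proof}
The right-hand side of \eqref{etar} equals $27/256$ at $r=2$ and $25/336$ at $r=4$, so $r$ exists. By reflection we may take $k=\pi/2$. Put $\theta=kn+\tau$ and $z=e^{i\theta}$. Then $\varphi=zf$ with $f=b+2a\cos\theta$.

\emph{Equilibrium.} The function $F'(s)\varphi$ is a Laurent polynomial in $z$. The power $z^\nu$ matches both the wave number and the frequency of a wave of the ring only for $\nu=0,1,2$. Since $f$ is real and even, the state is critical if and only if
\begin{equation}\label{eq3}
\av{F'f}=\av{F'f\cos\theta}=0 .
\end{equation}
These are the critical point equations of $U(a,b)=\av{F(f^2)}$. In the variables $X=\eta a^2$, $Y=\eta b^2$,
\begin{align*}
8\eta^2U={}&8\eta(Y+2X)-(Y^2+12XY+6X^2)\\
&+\tfrac13(Y^3+30XY^2+90X^2Y+20X^3).
\end{align*}
The equations become
\begin{equation}\label{eqXY}
\begin{split}
8\eta&=2Y+12X-Y^2-20XY-30X^2\\
&=6Y+6X-5Y^2-30XY-10X^2 .
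\end{split}
\end{equation}
They are satisfied by $X=(2r-3)/D$, $Y=rX$, with $\eta$ given by \eqref{etar}.

At this point the Hessian of $8\eta^2U$ in $(X,Y)$ is
\[
\frac4D\begin{pmatrix}8r(3r-5)&4r^2-15\\ 4r^2-15&2(3r-5)\end{pmatrix}.
\]
Its diagonal is positive. With $r=2+x$, $0\le x\le2$, the determinant of the inner matrix is $31+176x+120x^2+16x^3-16x^4>0$. Hence the Hessian of $U$ is positive definite, and in particular $\av{F'+2sF''}=U_{bb}/2>0$. Moreover, the first equation in \eqref{eqXY} gives
\[
\eta\av{F'}=X(1-Y-3X)=\frac{X(2r-1)}{D}>0 .
\]

Write $w=zv$. Then \eqref{Q} takes the form
\begin{equation}\label{Q3}
Q=\av{(F'+2sF'')(\re v)^2+F'(\im v)^2},
\end{equation}
and its two coefficients are even trigonometric polynomials in $\theta$.

\emph{External waves.} The harmonic $z^\nu$ of these coefficients couples waves $j,j'$ only if one of the following holds:
\begin{align*}
&j'-j=\nu\pi/2,&&\cos j-\cos j'=\nu;\\
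&j+j'=\pi-\nu\pi/2,&&\cos j+\cos j'=\nu .
\end{align*}
For $\nu=0$ this means $j'=j$ or $j'=j^*$, so the two waves are both internal or both external. For $|\nu|=2$, both belong to $\{0,\pi\}$. For $|\nu|=1$, the conditions reduce to $\sin j\pm\cos j=1$, and both waves belong to $\{0,\pi/2,\pi\}$. Larger $|\nu|$ is impossible. Thus the external waves decouple from the internal ones, and on them the coefficients in \eqref{Q3} may be replaced by their means. Both means are positive, so $Q$ is positive definite on the external waves.

\emph{Internal waves.} Here $\re v$ and $\im v$ range independently over the real span of $1,\cos\theta,\sin\theta$. By parity, $Q$ splits into four blocks.
\begin{itemize}
\item For $\re v\in\mathrm{span}(1,\cos\theta)$, it is half the Hessian form of $U$, which is positive definite.
\item The direction $v=\sin\theta$ is tangent to the $G$-orbit, and $Q$ vanishes on it.
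\item For $\im v\in\mathrm{span}(1,\cos\theta)$, the tangent vector $v=if$ lies in the kernel. The complementary vector $v=i$ gives $\av{F'}>0$.
\item For $v=i\sin\theta$, equations \eqref{eq3} give $\av{F'\cos^2\theta}=(r/4)\av{F'}$. Hence $Q=(1-r/4)\av{F'}>0$.
\end{itemize}
So $Q\ge0$, and its kernel is the tangent plane of the orbit. Lemma~\ref{lem:crit}(a) completes the proof.
\end{proof}

The interval in Theorem~\ref{th:three} contains $\eta=0.1$. For $N=4$, the attractor is the phase-locked state with equal outer amplitudes considered in \cite{WG}. The amplitude equation for the middle wave printed there differs from \eqref{eqXY} in its resonant coefficients, so the predicted amplitudes differ somewhat.

\section{Conclusions and discussion}

When the self-excitation is the weakest effect in the ring, the stability of a beat wave is decided by the Hessian of one polynomial, the averaged potential $V$. This gives an analytic answer to the stability question of \cite{WG}. For two waves the answer covers all rings. The anomaly at $N=4$ belongs to the wave of wavelength four, and it recurs in every ring that carries this wave. The only other exceptions are four pairs that first appear at $N=24$.

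Two is not a limit on the number of synchronized waves. The same quintic damping yields attracting tori of every dimension, and for regular sets it selects equal amplitudes. As $m$ grows, the windows narrow and approach $\eta=1/12$. Since the attracting tori are normally hyperbolic, they also survive sufficiently small inhomogeneities of the ring.

The results are local in phase space, and the required smallness of $\delta+\varepsilon/\delta$ depends on $N$ and $\eta$. We have not treated the end points of the windows, standing waves formed by $k$ and $-k$, or general non-regular sets of three or more waves, including the asymmetric pattern reported in \cite{WG} for $N=4$. We also do not claim that the flow on each torus is quasiperiodic for all parameter values, since high-order frequency locking is possible. The relative sizes of the basins of the coexisting tori remain to be determined.

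\appendix
\section{Justification of the averaging and proof of Lemma~\ref{lem:crit}}

\emph{Averaging.} In modal coordinates, \eqref{ring} reads
\[
\mu_k'=i\omega_k\mu_k-\varepsilon\delta\,g_k(\mu,\bar\mu;\varepsilon).
\]
Here $g_k$ is the $k$th Fourier coefficient of $y_n'(1-y_n^2+\eta y_n^4)$. It is a polynomial whose coefficients are smooth in $\varepsilon$. Substitute $\mu_k=\psi_ke^{i(1+\varepsilon\Omega_k)t}$ and use $\omega_k=1+\varepsilon\Omega_k+O(\varepsilon^2)$. This gives
\begin{equation}\label{A1}
\frac{d\psi}{d\xi}=X_0(\psi)+\sum_je^{i\nu_j\xi}X_j(\psi)+O(\varepsilon/\delta),
\end{equation}
where the sum is finite and the $X_j$ are fixed polynomial fields. The remainder is estimated in $C^1$ with respect to $\psi$, uniformly on bounded sets and in $\xi$.

The frequencies are $\nu_j=(p+\varepsilon q)/(\varepsilon\delta)$. Here $p$ is an integer, $q$ is an integer combination of the $\Omega_k$, and $(p,q)\ne(0,0)$ ranges over a finite set. Hence $|\nu_j|\ge c/\delta$ for some $c>0$.

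The field $X_0$ collects the terms with $p=q=0$. To find it, put $y'=\re(\varphi e^{it})$ and $y=\im(\varphi e^{it})$ with $\varphi$ fixed. The mean over $t$ of $e^{-it}y'(1-y^2+\eta y^4)$ is
\[
\frac{\varphi}{2}\Big(1-\frac{|\varphi|^2}{4}+\frac{\eta|\varphi|^4}{8}\Big)=\frac12\,\varphi F'(|\varphi|^2).
\]
Taking the mean against $e^{-i(kn+\Omega_k\tau)}$ shows that $X_0$ is the field in \eqref{grad}. In real terms, $X_0=-\nabla V/4$.

The change of variables $\psi=\chi+\sum_je^{i\nu_j\xi}X_j(\chi)/(i\nu_j)$ is $O(\delta)$-close to the identity. It transforms \eqref{A1} into $d\chi/d\xi=X_0(\chi)+O(\delta+\varepsilon/\delta)$, with the remainder again estimated in $C^1$. Let $\Phi$ be the time-one map of \eqref{grad}, and let $P$ be the time-$1/(\varepsilon\delta)$ map of \eqref{ring} in the coordinates $\mu$. Gronwall's inequality, applied to the equation and its linearization, yields
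\begin{equation}\label{A2}
P=R\circ\Phi+O(\delta+\varepsilon/\delta)\quad\text{in $C^1$ near $T$},
\end{equation}
for some $R\in G$ depending on $\varepsilon$ and $\delta$. Each $R\in G$ is an isometry that preserves $V$ and $T$ and commutes with $\Phi$. At a critical point with Hessian $H$, we have $D\Phi=\exp(-H/4)$.

\emph{Proof of (a).} For every $R\in G$, the map $R\circ\Phi$ acts isometrically on $T$ and strictly contracts its normal bundle. We use the persistence theorem for normally hyperbolic manifolds \cite{Fen,HPS}. It provides a neighborhood of $T$ in which every map sufficiently $C^1$-close to $R\circ\Phi$ has an invariant $C^1$ torus. This torus attracts the neighborhood exponentially, contains every compact invariant subset of it, and tends to $T$ as the perturbation tends to zero.

Since $G$ is compact, the neighborhood and the admissible size of the perturbation can be chosen uniformly in $R$. By \eqref{A2}, the map $P$ has such a torus $T'$. The flow of \eqref{ring} commutes with $P$. So for small times of either sign it maps $T'$ to a compact $P$-invariant set in the same neighborhood, and hence into $T'$. Thus $T'$ is invariant and exponentially attracting for the flow.

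\emph{Proof of (b).} At each point of $T$, let $E^u$ be the sum of the negative eigenspaces of $H$, and let $E^c$ be its orthogonal complement. The splitting is continuous and $G$-equivariant, and $E^c$ contains the tangent space of $T$. The map $D\Phi$ preserves the splitting, expands $E^u$ by at least some factor $\lambda>1$, and does not expand $E^c$. At a point near $T$ we use the splitting at the nearest point of $T$.

Fix a small $\rho>0$. Suppose that $\operatorname{dist}(x,T)\le\rho/8$, and that $v=x'-x$ satisfies $|v|\le\rho$ and the cone condition $|v^u|\ge|v^c|$. By continuity and \eqref{A2}, the vector $Px'-Px$ satisfies the cone condition at $Px$, and its $E^u$-component has length at least $(1+\lambda)|v^u|/2$. Its total length is at most $L\rho$, with $L$ independent of $\rho$.

Let $K$ be a nonempty compact invariant set in the $\rho/8$-neighborhood of $T$. Take $x\in K$, and take $x'\ne x$ arbitrarily close to $x$ with $x'-x\in E^u$. After finitely many iterations, the difference of the two orbits lies in the cone and has length in $(\rho,L\rho]$. The iterate of $x'$ is then at distance at least
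\[
\rho/\sqrt2-\rho/8-O(\rho^2)>\rho/2
\]
from $T$, and so at least $3\rho/8$ from $K$. Hence $K$ is not Lyapunov stable.

\emph{Proof of (c).} On a compact neighborhood of $T$ we have $V\circ\Phi\le V-c$ for some $c>0$. By \eqref{A2} and the $G$-invariance of $V$, it follows that $V\circ P\le V-c/2$ there. Therefore no orbit remains in this neighborhood. \qed

\end{document}
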